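\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matCP}{\mathbb{CP}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}

\title{Almost all four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the closed oriented smooth 4-manifolds that have a special shadow with at most $n$ vertices, and we describe a typical one. Their number is $n^{n+o(n)}$, and the doubles of 2-handlebodies already attain this rate. Almost every one is obtained by surgering $o(n)$ loops in a manifold of shadow complexity $o(n)$, and has $b_1=n-o(n)$ and $b_2=o(n)$.

The manifolds with a given fundamental group form a superexponentially small proportion of the total, and so do the complex, symplectic, and Einstein ones. This answers questions of Martelli. The main ingredient is a bound of $n^{o(n)}$ for the number of closed 4-manifolds obtained by changing the framings on a link whose exterior has volume and first Betti number at most $n$.
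\end{abstract}

\maketitle

\section{Introduction}
Martelli asked in 2005:
\begin{quote}
\emph{Is the probability that a 4-manifold has a definite fundamental group zero?} \cite{Ma05}
\end{quote}
The question has a precise meaning. Every closed oriented smooth 4-manifold is encoded by one of Turaev's \emph{shadows} \cite{Tu}, and Martelli proved that the set $V_n$ of those having a special shadow with at most $n$ vertices is finite. One may thus pick a manifold uniformly in $V_n$ and let $n$ grow, in the spirit of the random 3-manifolds of Dunfield and Thurston \cite{DT}. The same paper proposes to find the probability that a 4-manifold is simply connected, complex, or symplectic.

Later work has mostly explored the bottom of the list. Costantino determined $V_1$ \cite{Co}, and Martelli described the manifolds having a shadow, not necessarily special, without vertices \cite{Ma11}. Koda, Martelli, and Naoe then characterised those of connected shadow complexity one \cite{KMN}. They found only doubles, up to $\pm\matCP^2$ summands, and noticed that negative Euler characteristic seems to become more frequent as the complexity grows.

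Less is known for large $n$. The number of fundamental groups occurring in $V_n$ lies between $n^{cn}$ and $n^{Cn}$ \cite{Ma05}. Auckly found $n^{c\sqrt[3]n}$ smooth structures on the K3 surface in $V_n$ \cite{Au}, and Naoe located the manifolds $\#_k(S^3\times S^1)$ in the filtration \cite{Na}. The upper bound $n^{Cn}$ is quoted in \cite{Au} for the manifolds themselves. However, the finiteness of $V_n$ is proved in \cite{Ma05} by compactness, and that argument gives no estimate.

\subsection{Outline}
We determine the growth of $V_n$ up to a factor $n^{o(n)}$, and show that the observations of \cite{KMN} reflect the behaviour of almost all 4-manifolds.

The doubles of 2-handlebodies are the manifolds obtained from some $\#_k(S^3\times S^1)$ by surgering loops. They are governed by group presentations, and we show that there are $n^{n-o(n)}$ of them in $V_n$. We then show that the whole of $V_n$ is no larger at this scale, and that a typical element has nearly the same form. It arises by surgering a few loops in a manifold whose shadow complexity is negligible compared to $n$. The manifolds that have received most attention, such as the simply connected and the symplectic ones, are extremely rare.

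\subsection{The gleams}
A shadow consists of a polyhedron and of a half-integer, the \emph{gleam}, on each region. Polyhedra are easy to count. The gleams are unbounded, and are constrained only by the requirement that a certain Dehn filling be $\#_h(S^2\times S^1)$.

The $2\pi$ theorem suggests a procedure: some slope must be short, so we guess it, fill it, and repeat. With $k$ cusps this leads to a factor $k!$, as in Gordon's bound $k!\,38^{k-1}$ for the links in $S^3$ with a given complement and without unknotted or coaxial components \cite{Go}. Such a factor is as large as the quantity that we want to estimate. Most of the paper is devoted to removing it. The reason why this is possible is that the short slopes of many cusps cannot change unless a proportional amount of hyperbolic volume is lost.

\section{Main results}\label{results:section}
Manifolds are smooth and oriented, and closed 4-manifolds are connected and considered up to diffeomorphism. The letters $c$ and $C$ denote positive constants that may change from line to line.

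\subsection{Special shadows}
A \emph{shadow} of a closed 4-manifold $M$ is a locally flat simple polyhedron $X\subset M$ such that $M$ is a regular neighbourhood of $X$ plus 3- and 4-handles. We refer to \cite{KMN} for the terms \emph{vertex}, \emph{edge}, and \emph{region}. The \emph{shadow complexity} $c(M)$ is the least number of vertices in a shadow of $M$.

The polyhedron is \emph{special} if its edges are intervals and its regions are discs. Infinitely many manifolds have $c(M)=0$, so in order to count we use special shadows and the finite sets $V_n$ defined above.

\subsection{The typical manifold}
Our main results are the following two theorems.

\begin{teo}\label{growth:teo}
We have $|V_n|=n^{n+o(n)}$. The set $V_n$ contains $n^{n-o(n)}$ doubles of 2-handlebodies with pairwise non-isomorphic fundamental groups.
\end{teo}

\begin{teo}\label{typical:teo}
For every $\eps>0$ there is $\delta>0$ such that the following holds for large $n$. Apart from a proportion at most $n^{-\delta n}$, every $M\in V_n$ is obtained by surgering at most $\eps n$ loops in a closed manifold $M_0$ with $c(M_0)\leq\eps n$, and satisfies
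$$(1-\eps)n\leq b_1(M)\leq n+1,\qquad b_2(M)\leq\eps n.$$
\end{teo}

In particular a typical manifold has $\chi=-2n+o(n)$ and $\sigma=o(n)$.

\subsection{The rare manifolds}
We can now answer Martelli's questions on probabilities.

\begin{teo}\label{rare:teo}
The proportion of the manifolds in $V_n$ having a given fundamental group is at most $n^{-n/3+o(n)}$. The same bound holds for those that admit a complex structure or an Einstein metric. The proportion of those that admit a symplectic structure is at most $n^{-4n/15+o(n)}$.
\end{teo}

Rare manifolds may still be numerous. The next statement improves Auckly's bound.

\begin{prop}\label{K3:prop}
For large $n$, the set $V_n$ contains at least $e^{cn}$ manifolds homeomorphic to the K3 surface.
\end{prop}

\subsection{Framings}
For a compact 3-manifold $W$ bounded by tori, let $\Vol(W)$ be the total volume of the hyperbolic pieces of its prime summands. The upper bounds above rest on the following theorem.

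\begin{teo}\label{framings:teo}
For every $\eps>0$ the following holds for large $n$. Let $H$ be a compact connected 4-manifold with connected boundary, and let $L\subset\partial H$ be a link whose exterior $W$ has $b_1(W)\leq n$ and $\Vol(W)\leq n$. At most $n^{\eps n}$ closed manifolds are obtained from $H$ by attaching a 2-handle along each component of $L$, with any framings, and then some 3-handles and one 4-handle.
\end{teo}

There are at most $C^n$ links in $S^3$ with at most $n$ crossings and $n$ components, and their exteriors have volume $O(n)$. This gives the following.

\begin{cor}
The Kirby diagrams without 1-handles that have at most $n$ crossings and $n$ components describe at most $n^{o(n)}$ closed 4-manifolds.
\end{cor}

\subsection{Conclusions}
Doubles and manifolds close to them dominate at all scales. We do not prove that almost every manifold is exactly a double.

We also do not determine the growth of the simply connected manifolds \cite[Question 1.14]{Ma05}: we only place it between $e^{cn}$ and $n^{2n/3+o(n)}$. By Theorem \ref{framings:teo}, a growth of type $n^{cn}$, which is contemplated in \cite{Au}, would require $n^{c'n}$ simply connected special polyhedra. Whether these exist is a purely combinatorial problem, close to Gromov's question on the number of triangulations of a fixed manifold \cite{Gr}.

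\subsection{Structure of the paper}
We count polyhedra in Section \ref{shadows:section} and prove the lower bounds in Section \ref{constructive:section}. Shadows with few regions are described in Section \ref{few:section}. The hard part is Theorem \ref{framings:teo}. In Section \ref{tori:section} we define a procedure that finds the framings one at a time, and in Section \ref{ends:section} we control the hyperbolic geometry along it. The proofs are completed in Section \ref{proof:section}.

\section{Shadows}\label{shadows:section}

\subsection{Handles and bricks}\label{bricks:subsection}
Let $X$ be a special shadow of $M$ with $m$ vertices and $r$ regions. Its singular set is a connected 4-valent graph with $2m$ edges. The boundaries of the regions have total length $6m$, so $r\leq 6m$.

We recall some facts from \cite{Tu} and \cite[Section 3]{CT}. A neighbourhood of the singular set thickens to a 1-handlebody $H$, and the regions thicken to 2-handles attached along a link $L\subset\partial H$. The pair $(H,L)$ depends only on the polyhedron, and the gleams encode the framings.

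The exterior $W$ of $L$ has a boundary torus $T_i$ for each region, containing the meridian $\mu_i$. It is the union of $m$ \emph{bricks}, one for each vertex, glued along pairs-of-pants bounded by meridians. A brick is a handlebody that meets $\partial W$ in six annuli, one for each germ of region at the vertex. It has a hyperbolic structure, made of two regular ideal octahedra, in which the four pairs-of-pants form a geodesic boundary and the annuli are cusps. In particular
\begin{equation}\label{W:eqn}
\Vol(W)\leq 8m,\qquad b_1(W)\leq m+1+r\leq 8m.
\end{equation}

We have $\chi(X)=r-m$ and $b_1(X)=b_1(M)$, and $H_2(X)$ surjects onto $H_2(M)$. Hence
\begin{equation}\label{betti:eqn}
b_1(M)\leq m+1,\qquad b_2(M)\leq r,\qquad r\geq m+1-b_1(M)+b_2(M).
\end{equation}

\subsection{Counting polyhedra}
The following encoding is the one used for locally constructible triangulations \cite{DJ,BZ}.

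\begin{lemma}\label{polyhedra:lemma}
There are at most $C^m m^{m-r/3}$ connected special polyhedra with $m$ vertices and $r$ regions.
\end{lemma}
\begin{proof}
A graph is the singular set of at most $6^{2m}$ special polyhedra, so we count graphs. There are at most $C^m$ choices for a rooted spanning tree with the four half-edges at each vertex numbered. We add the other $m+1$ edges one by one, each time choosing a partner for the first free half-edge.

The boundary of a region is a closed path without backtracking, so it has a subpath that is an embedded cycle. Choose one for each region. These $r$ cycles have total length at most $6m$, and each edge lies in at most three of them. Thus at least $r/3$ of the added edges complete one of the cycles.

For such an edge, the partner is determined by the rest of that cycle, which is a path in the graph already built. All these paths, and the steps at which they are used, can be specified in at most $C^m$ ways. For each remaining edge there are at most $2m+2$ partners.
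\end{proof}

\section{The constructive part}\label{constructive:section}

\subsection{Doubles}
Special polyhedra are dual to face pairings of tetrahedra, and their regions correspond to the edges of the resulting ideal triangulation. We use a theorem of Frigerio, Martelli, and Petronio \cite{FMP}. An oriented ideal triangulation with one edge and at least two tetrahedra is the canonical decomposition of a compact hyperbolic 3-manifold with geodesic boundary. Such a manifold is acylindrical, so its fundamental group determines it \cite{Jo}, and hence determines the triangulation.

\begin{prop}\label{doubles:prop}
The set $V_n$ contains $n^{n-o(n)}$ doubles of 2-handlebodies with pairwise non-isomorphic fundamental groups.
\end{prop}
\begin{proof}
Fix $\delta>0$ and let $m$ be large. Adding the edges $(i,\sigma(i))$ to the cycle $1,\ldots,m$, for a permutation $\sigma$, gives a connected 4-valent graph. Each graph arises from at most $C^m$ permutations, so there are at least $C^{-m}m^m$ graphs. Each is dual to an oriented ideal triangulation. By Lemma \ref{polyhedra:lemma}, at least half of these triangulations have fewer than $\delta m$ edges.

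Suppose that a triangulation has more than one edge. Then some face has two sides that belong to distinct edges. Cut along this face and insert the solid torus made of one tetrahedron, respecting the orientations.

This solid torus has three edges, and each is a side of both boundary triangles. The two triangles list them in the same cyclic order with respect to the boundary orientation. The insertion therefore composes the old matching of the three sides with a transposition, and by rotating we can obtain any transposition. We choose the one that merges the two distinct edges, so that the number of edges drops by one.

An insertion can be undone in at most $Cm$ ways. We thus obtain at least $C^{-m}m^{(1-\delta)m}$ oriented triangulations with one edge and between $m$ and $(1+\delta)m$ tetrahedra. Their dual polyhedra $X$ have distinct fundamental groups.

The double of a thickening of $X$ has fundamental group $\pi_1(X)$. It is obtained by adding a 2-handle along a meridian of the existing one, and then 3- and 4-handles. A shadow for it is therefore $X$ with a disc attached along a small circle in its region, see \cite[Section 6]{KMN}. Sliding this circle across an edge by Turaev's $0\to2$ move creates two vertices and makes the shadow special. We take $m=\lfloor (n-2)/(1+\delta)\rfloor$ and let $\delta$ tend to zero.
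\end{proof}

\subsection{Homotopy K3 surfaces}
\begin{proof}[Proof of Proposition \ref{K3:prop}]
Let $E(2)_p$ be obtained from an elliptic K3 surface by a logarithmic transformation of odd multiplicity $p$. These manifolds are homeomorphic to K3 and pairwise non-diffeomorphic, and they depend only on $p$, see \cite[Sections 3.3 and 8.3]{GS}. As a gluing map of the 3-torus we may take
$$\begin{pmatrix}1&p&0\\0&1&0\\0&0&1\end{pmatrix}\begin{pmatrix}0&-1&0\\1&0&0\\0&0&1\end{pmatrix}.$$
This is a word of length $O(\log p)$ in fixed generators of $\mathrm{SL}_3(\matZ)$ \cite{LMR}. Triangulate once and for all the complement of a fibre, $T^2\times D^2$, and the mapping cylinders of the generators, with the same triangulation on all the boundary components. We get a triangulation of $E(2)_p$ with $O(\log p)$ simplices.

In the dual handle decomposition, the boundary of each 0-handle contains five attaching balls joined by ten strands, in one of finitely many patterns. Draw these patterns in the plane along a spanning tree and cancel the 1-handles of the tree. The resulting Kirby diagram has $O(\log p)$ discs, strands, and crossings. A diagram with $k$ of these in total describes a manifold in $V_{3k}$ \cite[Theorem 1.9]{Ma05}. So $E(2)_p\in V_n$ for all odd $p\leq e^{cn}$.
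\end{proof}

\section{Shadows with few regions}\label{few:section}
The proof of the next result is a combinatorial form of the area estimate of Agol and Lackenby \cite{Ag,La}.

\begin{teo}\label{few:teo}
If $M$ has a special shadow with $r$ regions, it is obtained by surgering at most $r$ loops in a closed manifold $M_0$ with $c(M_0)\leq 6r$.
\end{teo}
\begin{proof}
Choose a maximal set $Z$ of regions with the following property. If we omit their 2-handles, the boundary is still some $\#_h(S^2\times S^1)$, and $M$ is obtained by surgering $|Z|$ loops in the closed manifold $M_0$ that results from capping it. The empty set has this property. For $i\notin Z$ let $s_i$ be the framing slope, and for $i\in Z$ let $s_i=\mu_i$.

If $i\notin Z$, then $\mu_i$ bounds no disc in the manifold obtained by filling all the other tori of $W$. Otherwise the attaching circle would meet a sphere once, so it would be the core of an $S^2\times S^1$ summand. Omitting its handle would replace a $D^2\times S^2$ in $M_0$ with $S^1\times D^3$, and we could enlarge $Z$.

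We claim that at most $6r$ vertices lie on no region of $Z$. This suffices: after collapsing the regions of $Z$ we are left with a shadow with at most $6r$ vertices and a graph, so $c(M_0)\leq6r$ as in \cite[Section 6]{KMN}.

Start with all the vertices that lie on no region of $Z$. Whenever a region passes through the current set between one and six times, delete the vertices that it meets. At most $6r$ vertices are deleted. Suppose that some remain, and call them and their bricks \emph{good}. Every region meeting a good vertex passes through good vertices at least seven times. Fill all the other tori of $W$ along the slopes $s_i$.

No meridian of the remaining tori bounds a disc, so the pairs-of-pants of the good bricks are incompressible. We may thus choose the spheres of a prime decomposition disjoint from the good bricks. Let $P$ be a summand containing one of them. It is irreducible with incompressible boundary, and the pairs-of-pants in it are also $\partial$-incompressible, since $\partial P$ consists of tori.

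The filling $P(s)$ has free fundamental group. So either $\pi_2(P(s))\neq0$, or the cores of the filling are null-homotopic. Take an essential sphere, or a disc bounded by a non-zero power of a core, that meets the cores minimally. As in the proof of \cite[Theorem 3.1]{La}, we obtain a planar surface $F\to P$ that is homotopically incompressible and $\partial$-incompressible. It has $b\geq1$ boundary curves, and all but at most one of them are non-zero multiples of the slopes $s_i$.

Homotope $F$ so that $\partial F$ meets the meridians minimally, and so that the pairs-of-pants of the good bricks cut $F$ along essential arcs and circles. If a resulting component $F'$ has $k(F')$ arcs in its boundary, then
$$b-2=-\chi(F)=\sum_{F'}\Big(\frac{k(F')}2-\chi(F')\Big).$$
Discs have $k\geq2$, so all the terms are non-negative. A disc in a good brick has $k\geq3$. Indeed, with $k=2$ we would find two distinct boundary planes in the universal cover of the brick having two common points at infinity. So every component in a good brick contributes at least $k/6$.

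A multiple of $s_i$ crosses at least seven annuli of good bricks. Therefore $b-2\geq\frac76(b-1)$, which is impossible.
\end{proof}

\section{Decompositions along tori}\label{tori:section}
From now on $H$, $L$, $W$, and $n$ are as in Theorem \ref{framings:teo}. The link has $r\leq b_1(W)\leq n$ components, with tori $T_i$ and meridians $\mu_i$. We write $\Delta$ for the geometric intersection number of slopes. A slope $s$ on $T_i$ is \emph{integral} if $\Delta(s,\mu_i)=1$.

\subsection{Twists}
Fix integral slopes $\lambda_i$. A framing is a vector $s$ of slopes $s_i=\lambda_i+g_i\mu_i$. It is \emph{admissible} if $W(s)=\#_h(S^2\times S^1)$ for some $h\geq0$, and it then determines a closed manifold $M(s)$ \cite{LP}.

For a set $S$ of indices, let $W_S$ be obtained by filling $T_i$ along $s_i$ for all $i\in S$. Set $S_0=\{i\ |\ g_i\in\{0,1\}\}$. We say that $s$ is \emph{untwisted} if, in every $W_S$ with $S\supset S_0$, no meridian bounds a disc and no two meridians $\mu_i,\mu_j$ with $i\neq j$ cobound an annulus. The following reduction comes from \cite{Ma05}.

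\begin{lemma}\label{twist:lemma}
Every $M(s)$ is obtained from an untwisted admissible framing.
\end{lemma}
\begin{proof}
Choose a framing for this manifold with $S_0$ as large as possible. Suppose that there is an annulus between $\mu_i$ and $\mu_j$, and let $H'$ be $H$ with all the other 2-handles attached. The annulus gives a sphere in $\partial H'$ that meets each of the two attaching circles once.

The twist along this sphere, about the axis through the two points, changes $g_i$ and $g_j$ by $\pm1$. Its square is isotopic to the identity. We can therefore move $g_i$ into $\{0,1\}$ without changing the 4-manifold, and this enlarges $S_0$. A disc is treated in the same way.
\end{proof}

For the rest of this section $s$ is admissible and untwisted.

\subsection{Normal manifolds}
A \emph{piece} is a compact connected 3-manifold with non-empty toral boundary, of one of two kinds. It is either hyperbolic, or Seifert with a chosen fibration over an orientable base. Solid tori and products $T^2\times[0,1]$ are called \emph{small} and are not regarded as pieces. So the base of a Seifert piece has positive genus, or has at least three boundary circles and cone points altogether.

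A manifold is \emph{normal} if each component has non-empty boundary, and is small or is given as a union of pieces glued along tori. We require that two distinct Seifert pieces have different fibres on every common torus. To \emph{clean} a decomposition means to erase the products that are glued to something, and to merge distinct Seifert pieces along tori where their fibres agree.

An irreducible manifold with non-empty toral boundary can be made normal. Take its geometric decomposition and cut off the preimages of M\"obius strips until the bases are orientable. Refibre each such preimage over a disc with two cone points, and clean.

\subsection{Filling a cusp}
We will fill the tori $T_i$ with $i\notin S_0$ one at a time, obtaining sets $S_0\subset S_1\subset\cdots$. At time $t$ we keep a normal manifold $N_t$ such that $W_{S_t}$ is a connected sum of the components of $N_t$ and of some closed manifolds. The boundary tori of $N_t$ are called \emph{cusps}. We let $N_0$ consist of the prime summands of $W_{S_0}$ that have boundary.

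To pass to $N_{t+1}$ we glue a solid torus to a cusp, clean, and repeat the following \emph{move} for as long as possible.
\begin{quote}
Pick a solid torus $U$ glued to a piece $Q$. Replace $Q\cup U$ with the disjoint union of its prime summands that have boundary, made normal. Clean, and discard the components that have no cusps.
\end{quote}
If $Q$ is Seifert and the meridian of $U$ is not the fibre, we extend the fibration over $U$. If it is the fibre, the summands with boundary are solid tori. A move on a Seifert piece lowers the number of gluing tori. A move on a hyperbolic piece lowers the total volume, which ranges in a well-ordered set \cite{Th}. So the process stops. All the choices are made by fixed rules, so that $N_t$ depends only on the slopes filled so far and on their order.

A boundary torus of a hyperbolic piece, regarded as part of that piece, is an \emph{end}. An end of $Q$ \emph{survives} a move if it belongs to a hyperbolic piece of the result. We then consider it the same end.

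Each component of $N_t$, filled along $s$, is a summand of $W(s)$ and so has free fundamental group. A cusp $T_i$ in a Seifert piece is \emph{meridional} if $\mu_i$ is the fibre. Since $s$ is untwisted, a piece has at most one meridional cusp.

\subsection{Short slopes}
In every end take the horotorus whose shortest closed geodesic has length $1$. By Shimizu's lemma these bound horocusps with disjoint embedded interiors. The area $A$ of such a horotorus is at least $\sqrt3/2$. For a homology class $u$ of length $\ell(u)$ we set
$$\nu(u)=\ell(u)^2/A,\qquad\text{so that}\qquad \Delta(u,v)^2\leq\nu(u)\nu(v).$$
For $Y\geq1$ there are at most $CY$ slopes with $\nu\leq Y$.

A slope is \emph{short} if $\nu\leq60$. The other slopes have length greater than $7$. By the $2\pi$ theorem of Gromov and Thurston \cite{BH}, filling some ends along such slopes gives a manifold with a complete metric of negative curvature. It has incompressible boundary, and is aspherical if it is closed.

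\subsection{Elbows}
An \emph{elbow} is a Seifert piece with a meridional cusp $T_i$, whose base is planar with exactly three boundary circles and cone points altogether. It is obtained from $F\times S^1$, with $F$ a pair-of-pants, by filling at most two tori. We call the two tori of $F\times S^1$ other than $T_i$ its \emph{sides}.

On each of the three tori, let $f$ be the fibre and $\sigma$ the oriented boundary of $F$. The slope $u=q\sigma+pf$ has \emph{coordinate} $x(u)=p/q$, and
\begin{equation}\label{coordinate:eqn}
\Delta(u,v)=\Delta(u,f)\,\Delta(v,f)\,|x(u)-x(v)|.
\end{equation}
An integral slope on $T_i$ has an integer coordinate $k$. If we fill it, and fill one side along a slope with coordinate $x$, we get a solid torus. Its meridian on the other side has coordinate $-k-x$.

We put some slopes different from $f$, called \emph{markers}, on each side:
\begin{itemize}
\item the filling slope, if the side corresponds to a cone point;
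\item the meridian $\mu_j$, if it is a cusp $T_j$;
\item the fibre of the adjacent piece, if it is glued to another Seifert piece;
\item all the short slopes other than $f$, if it is glued to a hyperbolic piece.
\end{itemize}
There are no markers if the two sides are glued to each other.

\subsection{Lists}
We assign to each cusp $T_i$ of $N_t$ a \emph{list} $\calL_i$ of integral slopes $u$, as follows.
\begin{enumerate}
\item If $T_i$ is an end, we take the short ones.
\item If $T_i$ lies in a Seifert piece with fibre $f\neq\mu_i$, we take those with $\Delta(u,f)\leq1$.
\item If $T_i$ is the meridional cusp of an elbow with at most one side glued to a hyperbolic piece, we take those with $|x(u)+x(v)+x(v')|\leq3$ for some markers $v,v'$ on the two sides.
\item For every other meridional cusp the list is empty.
\item If $T_i$ bounds a solid torus with meridian $v$, we take those with $\Delta(u,v)\leq1$.
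\item If $T_i$ and $T_j$ bound a product, we take those with $\Delta(u,\mu_j)\leq3\Delta(\mu_i,\mu_j)$.
\end{enumerate}
The lists in (5) and (6) are finite because $s$ is untwisted. The next proposition is a uniform counterpart of the convergence theorem of \cite{Ma05}.

\begin{prop}\label{lists:prop}
Every component $P$ of $N_t$ has a cusp $T_i$ with $s_i\in\calL_i$.
\end{prop}
\begin{proof}
Suppose not. If $P$ is a solid torus, then $P(s)$ is a lens space with non-trivial finite fundamental group, which is impossible.

If $P$ is a product, use coordinates with $f=\mu_i$. We have $s_j\neq\mu_i$, and \eqref{coordinate:eqn} gives $|x(s_i)-x(\mu_j)|>3$ and $|x(s_j)-x(\mu_j)|\leq1$. Hence $\Delta(s_i,s_j)>2$, and we reach the same contradiction.

In the remaining case, fill all the cusps. Every filling slope $u$, except those on meridional cusps, has the following property.
\begin{quote}
$(*)$ If $u$ lies on a hyperbolic piece, it is not short. If it lies on a Seifert piece with fibre $f$, then $\Delta(u,f)\geq2$. If that piece is an elbow, the side containing $u$ is not glued to a hyperbolic piece, and $|x(u)-x(v)|\leq1$ for its marker $v$.
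\end{quote}
The last inequality follows from \eqref{coordinate:eqn} and $\Delta(s_j,\mu_j)=1$. The slopes that define the cone points of the elbows also satisfy $(*)$.

Suppose that a piece together with its fillings is a solid torus. The piece is Seifert, and every filling but at most one has produced a cone point. It must therefore be an elbow, with its meridional cusp $T_i$ filled and one side filled along a slope $u$ satisfying $(*)$. Let $v$ be the marker on that side and set $k=x(s_i)$. The meridian $w$ of the solid torus has $x(w)=-k-x(u)$ and $\Delta(w,f)\geq2$. We claim that $w$ satisfies $(*)$ for the next piece.

If the next piece is hyperbolic and $w$ is short, then $w$ is a marker and $|k+x(v)+x(w)|\leq1$. This gives $s_i\in\calL_i$, which is excluded. If the next piece is Seifert with fibre $f'$, then $|k+x(v)+x(f')|>3$, so $|x(w)-x(f')|>2$. By \eqref{coordinate:eqn} we get $\Delta(w,f')>2\Delta(w,f)$. If this piece is an elbow, its marker is $f$, and in its own coordinate $x'$ we have
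$$|x'(w)-x'(f)|=\frac{\Delta(w,f)}{\Delta(w,f')\,\Delta(f,f')}\leq1.$$
This proves the claim. We regard the solid torus as a filling of the next piece, and repeat until no filled piece is a solid torus.

If a gluing torus remains, all the filled pieces have incompressible boundary, so $\pi_1(P(s))$ contains $\matZ^2$. This is impossible. Hence $P(s)$ is a single filled piece with free fundamental group. This piece is Seifert, over a sphere with at most two cone points after the filling. So it is an elbow with both sides filled, along slopes $u,u'$ satisfying $(*)$. We find $|k+x(u)+x(u')|>1$, and $H_1(P(s))$ has order
$$\Delta(u,f)\,\Delta(u',f)\,|k+x(u)+x(u')|>1.$$
This is again a contradiction.
\end{proof}

\subsection{Recipes}
Each list is produced by a \emph{recipe} of one of two kinds. A recipe of the first kind is a fixed set of at most seven slopes. A recipe of the second kind consists of an end $\tau$ and a fixed rule that assigns at most seven slopes on $T_i$ to each slope on $\tau$. The list is then the union of the sets assigned to the short slopes of $\tau$, and it may vary in time while the recipe stays the same.

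The second kind occurs in (1), and in (3) when one side is glued to a hyperbolic piece. At a given time, each end is used by at most one recipe.

\begin{prop}\label{recipes:prop}
In whatever order the cusps are filled, the recipes change at most $Cn$ times in total.
\end{prop}
\begin{proof}
Call \emph{outputs} of a move the summands of $Q\cup U$ that are not discarded. Suppose that a move has $k\geq1$ outputs, lying in $k'$ components. Then it divides the cusps of one component into $k'$ non-empty sets, and it splits off $k-k'$ summands $S^2\times S^1$ of $W(s)$. Summing over these moves we get
$$\sum(k-1)\leq r+b_1(W)\leq 2n.$$
Every move consumes a solid torus, which is one of the $r$ fillings or an earlier output. So at most $3n$ outputs are never consumed. We call them \emph{final}.

Filling a cusp of a product component changes one recipe, and this happens at most $n$ times. Apart from this, the recipe of $T_i$ can change only through one of the following events.
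\begin{enumerate}
\item[(a)] A move is made on a Seifert piece that has $T_i$ as its meridional cusp.
\item[(b)] A small output has $T_i$ in its boundary, or is glued to an elbow whose meridional cusp is $T_i$.
\item[(c)] An end passes to a Seifert piece, and this end is $T_i$ or is glued to an elbow whose meridional cusp is $T_i$.
\end{enumerate}
Indeed, a Seifert piece keeps its fibre until it is replaced by small outputs. A merging never creates an elbow, and it destroys one only after an event (b) or (c).

In (a), the output containing $T_i$ is final, so there are at most $3n$ such events. In (b), either the output is final and concerns at most two cusps, or it is a solid torus glued to an elbow and an event (a) follows. So there are at most $Cn$ events (a) and (b).

Give $T_i$ weight $3$ if it is an end. If it is the meridional cusp of an elbow, its weight is the number of sides glued to hyperbolic pieces. Otherwise its weight is $0$. An event (c) lowers the weight, and only (a) and (b) can raise it. So there are also at most $Cn$ events (c).
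\end{proof}

\section{The shapes of the ends}\label{ends:section}

\subsection{Long fillings}
We fill ends along classes that need not be primitive. If $u=mv$ with $v$ primitive, we fill along $v$ and give the core cone angle $2\pi/m$. The advantage is that $\ell(u)\geq m$ whatever the shape of the end is.

The lower bound in the next lemma follows the method of \cite{AST}. The upper bound refines an estimate of Futer, Kalfagianni, and Purcell \cite{FKP}, in which the error is proportional to the whole volume.

\begin{lemma}\label{long:lemma}
Let $n$ be large and let $Q$ be a hyperbolic piece with $\Vol(Q)\leq n$. On some ends $\tau$ choose classes $u_\tau$ with $\ell(u_\tau)\geq\log n$. The filled orbifold $Q(u)$ is hyperbolic and
$$4\sum_\tau\frac1{\nu(u_\tau)}\ \leq\ \Vol(Q)-\Vol(Q(u))\ \leq\ C\log n\sum_\tau\frac1{\nu(u_\tau)}.$$
\end{lemma}
\begin{proof}
The metric $g$ constructed below has negative curvature, so $Q(u)$ is hyperbolic by geometrisation \cite{BLP}. By filling the other ends along longer and longer slopes and passing to the limit \cite{Th}, we may suppose that $Q(u)$ is closed. The two Riemannian inequalities that we use are applied in a finite manifold cover. Write $\ell_\tau=\ell(u_\tau)$, and let $A_\tau$ be the area of the horotorus.

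\emph{The lower bound.} Replace each horocusp, of volume $A_\tau/2$, with a hyperbolic tube having the same flat boundary. Its radius $\rho$ satisfies $2\pi\sinh\rho=\ell_\tau$, and its volume is $\frac12A_\tau\tanh\rho$. The volume drops by at least $\frac{\pi^2}2A_\tau/\ell_\tau^2$, and $\pi^2/2>4$. We may shrink the horocusps slightly to have room around the boundary.

Near the boundary the metric has the form $dy^2+e^{2\alpha+2\beta}d\theta^2+e^{2\alpha-2\beta}dz^2$, with $\alpha,\beta$ functions of the radial coordinate $y$. Its scalar curvature is $-4\alpha''-6\alpha'^2-2\beta'^2$. On leaving the tube, $\alpha'$ jumps down from $\coth2\rho$ to $1$. By convexity, mollifying $\alpha$ and $\beta$ near the crease gives smooth metrics with scalar curvature at least $-6-o(1)$.

By Perelman's work, a metric with scalar curvature at least $-6$ on a closed hyperbolic 3-manifold has at least the hyperbolic volume \cite{AST}. The lower bound follows.

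\emph{The upper bound.} Now choose $\rho$ with $\pi e^\rho=\ell_\tau$, and use the metric
$$dy^2+\tfrac14e^{2y}\big(1-\psi e^{-2y}\big)^2d\theta^2+\tfrac14e^{2y}\big(1+\psi e^{-2y}\big)^2dz^2,\qquad 0\leq y\leq\rho.$$
Here $\psi(y)$ is a translate of a fixed cutoff function, equal to $1$ for $y\leq\rho-1$ and to $0$ near $\rho$. We get a smooth metric $g$ on $Q(u)$. Its curvature is $-1$ outside the shells $Z_\tau=\{\rho-1\leq y\leq\rho\}$, and is within $\eta_\tau=C/\ell_\tau^2$ of $-1$ on $Z_\tau$. Its volume differs from $\Vol(Q)$ by at most $C\sum 1/\nu(u_\tau)$. Set $\eta=\max\eta_\tau\leq C/\log^2n$.

Let $\kappa$ be the function equal to $\eta_\tau$ on $Z_\tau$ and to zero elsewhere. For a point $p$ define
$$\zeta(p)=\sup_\gamma\int_0^\infty e^{-(2-\eta)t}\kappa(\gamma(t))\,dt,$$
where $\gamma$ ranges over the geodesic rays issuing from $p$. Along a geodesic coming from infinity, the principal curvatures of the horospheres are at least $1-\xi$ by Riccati comparison, where $\xi'=\kappa-2\xi+\xi^2$ and $0\leq\xi\leq\eta$. Since $\xi'\leq\kappa-(2-\eta)\xi$, every Busemann function $B$ on the universal cover satisfies
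$$\mathrm{Hess}_pB\geq(1-\zeta(p))\,(g-dB\otimes dB).$$

Let $G$ be the natural map of Besson, Courtois, and Gallot from the hyperbolic metric to $g$ \cite{BCG}. It is homotopic to the identity, and
$$|\mathrm{Jac}\,G|\leq\frac{8}{3^{3/2}}\,\frac{\sqrt{\det E}}{\det E'},\qquad \frac{\sqrt{\det E}}{\det(I-E)}\leq\frac{3^{3/2}}8.$$
Here $E$ and $E'$ are the averages of $dB\otimes dB$ and $\mathrm{Hess}\,B$ at the image point $p$, with respect to the same probability measure. Since $E'\geq(1-\zeta(p))(I-E)$, we get $|\mathrm{Jac}\,G|\leq(1-\zeta(p))^{-3}$. The map has degree one, so
$$\Vol(Q(u))\geq\int(1-\zeta)^3\,dg\geq\Vol(g)-3\int\zeta\,dg.$$

It remains to estimate the last integral. The shell $Z_\tau$ is covered by $CA_\tau$ unit balls. By Bishop's inequality its $t$-neighbourhood has volume at most $CA_\tau e^{2(1+\eta)t}$. A ray from $p$ can be in $Z_\tau$ at time $t$ only if $p$ lies in this neighbourhood. Treating the times $t\leq\log n$ and $t\geq\log n$ separately, we find
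$$\int\zeta\,dg\leq C\sum_\tau\eta_\tau A_\tau\int_0^{\log n}e^{3\eta t}\,dt+\frac\eta n\Vol(g)\leq C\log n\sum_\tau\frac1{\nu(u_\tau)}.$$
\end{proof}

\subsection{Stretched ends}
We return to the sequence $N_t$. Let $\Phi_t$ be the total volume of the hyperbolic pieces of $N_t$. Volume does not increase under Dehn filling \cite{Th}, so $n\geq\Phi_0\geq\Phi_1\geq\cdots$. We write $\nu_t$ for the function $\nu$ of an end at time $t$.

Fix an integer $J\geq1$, let $n$ be large, and set
$$K=\log^2n,\qquad D=60(6K)^J.$$
An end that exists from time $a$ to time $b$ is \emph{stretched} between $a$ and $b$ if it has a slope $v$ with
$$\nu_a(v)\leq D,\qquad\nu_b(v)\geq K\nu_a(v).$$

\begin{prop}\label{stretched:prop}
At most $KD(\Phi_a-\Phi_b)$ ends are stretched between $a$ and $b$.
\end{prop}
\begin{proof}
On each stretched end $\tau$ choose $v$ as in the definition, and set $u_\tau=mv$ with $m=\lceil\log n\rceil$. Lemma \ref{long:lemma} applies to these classes at every moment between $a$ and $b$. Let $\Phi_t(u)$ be the total volume of the hyperbolic pieces after they are filled along $u$.

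We claim that this quantity does not increase under a move on a hyperbolic piece $Q$. Let $Q_j$ be the hyperbolic pieces of the summands of $Q\cup U$. The stretched ends of $Q$ survive, and the $Q_j(u)$ are hyperbolic. So the orbifold $(Q\cup U)(u)$ decomposes, along the same spheres and incompressible tori as $Q\cup U$, into geometric parts.

It therefore has a finite manifold cover \cite{MM}, which is a Dehn filling of a cover of $Q(u)$. Simplicial volume is additive along spheres and incompressible tori, and does not increase under Dehn filling \cite{So,Th}. Hence $\sum\Vol(Q_j(u))\leq\Vol(Q(u))$, which proves the claim.

Lemma \ref{long:lemma} now gives
$$\Phi_a-4\sum\frac1{\nu_a(u_\tau)}\geq\Phi_a(u)\geq\Phi_b(u)\geq\Phi_b-\frac{C\log n}K\sum\frac1{\nu_a(u_\tau)}.$$
For large $n$, each stretched end thus contributes at least $3/(m^2D)\geq1/(KD)$ to $\Phi_a-\Phi_b$.
\end{proof}

\begin{lemma}\label{unstretched:lemma}
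Suppose that an end is not stretched between $a$ and $b$, and let $1\leq Y\leq D/6K$. Every slope $w$ with $\nu_b(w)\leq Y$ has $\nu_a(w)\leq6KY$.
\end{lemma}
\begin{proof}
Take a reduced basis $v,v'$ for $\nu_a$, so that $\nu_a(v)\leq\nu_a(v')$ and $\nu_a(v)\nu_a(v')\leq\frac43$. The case $w=v$ is clear. Otherwise
$$1\leq\nu_b(v)\nu_b(w)\leq K\nu_a(v)Y,$$
so $\nu_a(v')\leq\frac43KY\leq D$. Hence $\nu_b(v')\leq K\nu_a(v')$ too. If $w=pv+qv'$, we get $q^2\leq K\nu_a(v)Y$ and $p^2\leq K\nu_a(v')Y$. Therefore
$$\nu_a(w)\leq2p^2\nu_a(v)+2q^2\nu_a(v')\leq\tfrac{16}3KY.$$
\end{proof}

\section{Proofs of the main theorems}\label{proof:section}

\subsection{Few slopes are ever listed}
Proposition \ref{stretched:prop} compares two fixed times, while small changes may accumulate over many steps. We handle this by looking at $J$ time scales.

\begin{prop}\label{few:listed:prop}
Fix $J$ and let $n$ be large. In whatever order the cusps are filled, at most $n^{1+2/J}$ pairs $(i,u)$ are such that $u\in\calL_i$ at some time.
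\end{prop}
\begin{proof}
A \emph{run} is a cusp together with a maximal interval of times during which its recipe is constant. There are at most $Cn$ runs by Proposition \ref{recipes:prop}. Those of the first kind contribute at most $Cn$ pairs, so we consider only those of the second kind.

Let $d=\lfloor n^{1/J}\rfloor+1$, so that all the times are smaller than $d^J$. For a time $t$ and $0\leq l\leq J$, let $t_l$ be the largest multiple of $d^{J-l}$ not exceeding $t$. In particular $t_0=0$ and $t_J=t$.

A time $t=t_l$ in a run $R$ is an \emph{anchor of level $l$} for $R$ in the following cases:
\begin{enumerate}
\item $l=0$;
\item $l\geq1$ and $t_{l-1}$ is not in $R$;
\item $l\geq1$, the time $t_{l-1}$ is in $R$, and the end of $R$ is stretched between $t_{l-1}$ and $t$.
\end{enumerate}
Each run has at most $d$ anchors of each level of types (1) and (2).

For type (3), fix $l$ and $t$. Distinct runs containing $t$ use distinct ends, so by Proposition \ref{stretched:prop} this time is an anchor for at most $KD(\Phi_{t_{l-1}}-\Phi_t)$ runs. As $t$ ranges over the multiples of $d^{J-l}$, each step is contained in at most $d$ of the intervals $[t_{l-1},t]$. The sum is therefore at most $KDd\,\Phi_0$. Altogether there are at most $CJKDdn$ anchors.

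Let now $t$ be any time in a run $R$. Going through $t_J,t_{J-1},\ldots$, we remain in $R$ until we meet the first $t_l$ that is an anchor of level $l$. The end is not stretched between $t_{j-1}$ and $t_j$ for any $j>l$. By Lemma \ref{unstretched:lemma}, every slope that is short at time $t$ has $\nu_{t_l}\leq60(6K)^J=D$.

There are at most $CD$ such slopes for each anchor, and the recipe turns each into at most seven pairs. The total is at most $CJKD^2dn$, which is less than $n^{1+2/J}$ for large $n$.
\end{proof}

\subsection{Counting framings}
\begin{proof}[Proof of Theorem \ref{framings:teo}]
By Lemma \ref{twist:lemma} it suffices to count the untwisted admissible framings $s$. There are at most $3^n$ possibilities for $S_0$ and the slopes on it, and they determine $N_0$.

We find the other slopes by asking questions. At each moment, take the first pair $(i,u)$ with $u\in\calL_i$ that has not yet been tried, and ask whether $s_i=u$. If the answer is yes, fill the cusp and update the lists. By Proposition \ref{lists:prop} we never run out of questions before all the cusps are filled.

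The sequence of answers determines $s$. It contains at most $n$ positive answers, and has length at most $q=\lfloor n^{1+2/J}\rfloor$ by Proposition \ref{few:listed:prop}. The number of framings is thus at most
$$3^n\sum_{j\leq n}\binom qj\leq\big(3e\,n^{2/J}\big)^n.$$
We conclude by choosing $J>2/\eps$.
\end{proof}

\subsection{Conclusion of the proofs}
By \eqref{W:eqn} and Theorem \ref{framings:teo}, a special polyhedron with at most $n$ vertices is a shadow of at most $n^{o(n)}$ closed manifolds. Together with Lemma \ref{polyhedra:lemma}, this gives the following.

\begin{prop}\label{master:prop}
Uniformly in $m\leq n$ and $r$, at most $n^{m-r/3+o(n)}$ closed 4-manifolds have a special shadow with $m$ vertices and $r$ regions.
\end{prop}

\begin{proof}[Proof of Theorem \ref{growth:teo}]
Sum over the $O(n^2)$ pairs $(m,r)$ for the upper bound. The rest is Proposition \ref{doubles:prop}.
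\end{proof}

\begin{proof}[Proof of Theorem \ref{typical:teo}]
The shadows with $m\leq(1-\eps/2)n$ or $r\geq\eps n/6$ account for at most $n^{n-\eps n/18+o(n)}$ manifolds. By Theorem \ref{growth:teo} these form a proportion at most $n^{-\eps n/20}$ of $V_n$ for large $n$. Every other manifold has the required form by Theorem \ref{few:teo}, and the required Betti numbers by \eqref{betti:eqn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rare:teo}]
If $b_1(M)-b_2(M)\leq k$, then $r\geq m-k$ by \eqref{betti:eqn}. So at most $n^{(2n+k)/3+o(n)}$ manifolds in $V_n$ satisfy this inequality. For a given fundamental group $k$ is constant, and the first assertion follows from Theorem \ref{growth:teo}.

By \eqref{betti:eqn} there are only $O(n^2)$ blown-up ruled surfaces in $V_n$, so we may disregard them. Every other complex surface has $\chi\geq0$ \cite{BHPV}, and so does every Einstein 4-manifold \cite{Be}. In these cases we can take $k=1$.

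Finally, a minimal symplectic 4-manifold that is not ruled has $2\chi+3\sigma\geq0$ \cite{Liu}. Hence $5b_2\geq4b_1-4$, and this inequality persists under blowing up. Since $b_1\leq n+1$, we can take $k=n/5+1$. We find at most $n^{11n/15+o(n)}$ symplectic manifolds, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.
\bibitem{AST} I. Agol, P. Storm, W. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N. Dunfield, J. Amer. Math. Soc. \textbf{20} (2007), 1053--1077.
\bibitem{Au} D. Auckly, \emph{The number of smooth 4-manifolds with a fixed complexity}, arXiv:math/0701269.
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, Springer, 2004.
\bibitem{BZ} B. Benedetti, G. Ziegler, \emph{On locally constructible spheres and balls}, Acta Math. \textbf{206} (2011), 205--243.
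\bibitem{Be} A. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{BCG} G. Besson, G. Courtois, S. Gallot, \emph{Minimal entropy and Mostow's rigidity theorems}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 623--649.
\bibitem{BH} S. Bleiler, C. Hodgson, \emph{Spherical space forms and Dehn filling}, Topology \textbf{35} (1996), 809--833.
\bibitem{BLP} M. Boileau, B. Leeb, J. Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. \textbf{162} (2005), 195--290.
\bibitem{Co} F. Costantino, \emph{Complexity of 4-manifolds}, Experiment. Math. \textbf{15} (2006), 237--249.
\bibitem{CT} F. Costantino, D. Thurston, \emph{3-manifolds efficiently bound 4-manifolds}, J. Topol. \textbf{1} (2008), 703--745.
\bibitem{DT} N. Dunfield, W. Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. \textbf{166} (2006), 457--521.
\bibitem{DJ} B. Durhuus, T. Jonsson, \emph{Remarks on the entropy of 3-manifolds}, Nuclear Phys. B \textbf{445} (1995), 182--192.
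\bibitem{FMP} R. Frigerio, B. Martelli, C. Petronio, \emph{Complexity and Heegaard genus of an infinite class of compact 3-manifolds}, Pacific J. Math. \textbf{210} (2003), 283--297.
\bibitem{FKP} D. Futer, E. Kalfagianni, J. Purcell, \emph{Dehn filling, volume, and the Jones polynomial}, J. Differential Geom. \textbf{78} (2008), 429--464.
\bibitem{GS} R. Gompf, A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.
\bibitem{Go} C. Gordon, \emph{Links and their complements}, Contemp. Math. \textbf{314} (2002), 71--82.
\bibitem{Gr} M. Gromov, \emph{Spaces and questions}, Geom. Funct. Anal., Special Volume (2000), 118--161.
\bibitem{Jo} K. Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.
\bibitem{KMN} Y. Koda, B. Martelli, H. Naoe, \emph{Four-manifolds with shadow-complexity one}, Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022), 1111--1212; arXiv:1803.06713.
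\bibitem{La} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. \textbf{140} (2000), 243--282.
\bibitem{LP} F. Laudenbach, V. Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France \textbf{100} (1972), 337--344.
\bibitem{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. \textbf{3} (1996), 569--585.
\bibitem{LMR} A. Lubotzky, S. Mozes, M. S. Raghunathan, \emph{Cyclic subgroups of exponential growth and metrics on discrete groups}, C. R. Acad. Sci. Paris \textbf{317} (1993), 735--740.
\bibitem{Ma05} B. Martelli, \emph{Links, two-handles, and four-manifolds}, Int. Math. Res. Not. (2005), 3595--3623.
\bibitem{Ma11} B. Martelli, \emph{Four-manifolds with shadow-complexity zero}, Int. Math. Res. Not. (2011), 1268--1351.
\bibitem{MM} D. McCullough, A. Miller, \emph{Manifold covers of 3-orbifolds with geometric pieces}, Topology Appl. \textbf{31} (1989), 169--185.
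\bibitem{Na} H. Naoe, \emph{The special shadow-complexity of $\#_k(S^1\times S^3)$}, arXiv:2309.09225.
\bibitem{So} T. Soma, \emph{The Gromov invariant of links}, Invent. Math. \textbf{64} (1981), 445--454.
\bibitem{Th} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.
\bibitem{Tu} V. Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter, 1994.
\end{thebibliography}

\end{document}
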